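\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Anisotropic Minkowski Problem]{An Elementary Solution of the Anisotropic Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xia's existence, uniqueness and regularity theorem for the anisotropic Minkowski problem. We transfer the problem to the round sphere and solve the resulting Monge--Amp\`ere equation directly. The new step is a H\"older estimate for the second derivatives, obtained from the second derivative test for a function of two points. It replaces the Evans--Krylov theorem, so that linear Schauder theory is the only elliptic theory required.
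\end{abstract}

\maketitle

\section{Introduction}

Minkowski \cite{Mi} showed how to recover a convex body, in a weak sense, from its curvature as a function of the normal. Regular solutions were obtained by Lewy, Nirenberg and Pogorelov for surfaces (see \cite{Ni}), and by Pogorelov \cite{Po} and Cheng--Yau \cite{CY} in all dimensions. Xia \cite{Xi} solved the corresponding problem in relative geometry, in which curvature is measured against the unit sphere of a general norm.

\begin{definition}
A Minkowski norm on $\R^{n+1}$ is a convex, positively $1$-homogeneous function $F$ which, away from the origin, is positive and smooth and has $G:=D^2(\frac12F^2)$ positive definite.
\end{definition}

Let $\W=\{F=1\}$ be the Wulff shape and $F^0(x)=\max_{z\in\W}\<x,z\>$ the dual norm. A hypersurface $M$ with outer unit normal $\bar\nu$ carries the measure $d\mu=F^0(\bar\nu)\,d\mathcal H^n$ and the anisotropic normal $\nu=DF^0(\bar\nu)\in\W$. Its anisotropic Gauss--Kronecker curvature is $\det d\nu$. We prove the following result, which is Theorem 1.1 of \cite{Xi}.

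\begin{theorem}\label{main}
Let $F$ be a Minkowski norm on $\R^{n+1}$, let $k\ge2$, and suppose that $K\in C^k(\W)$ is positive and
\begin{equation}\label{nec}
\int_\W \frac{G(z)(z,E)}{K(z)}\,d\mu=0\qquad\text{for all }E\in\R^{n+1}.
\end{equation}
Then some closed strongly convex hypersurface, of class $C^{k+1,\alpha}$ for every $0<\alpha<1$, has anisotropic Gauss--Kronecker curvature $K\circ\nu$. Any two closed strongly convex $C^2$ hypersurfaces with this property are translates of each other.
\end{theorem}

\begin{remark}
The proof only needs $F\in C^{k+2}(\R^{n+1}\setminus\{0\})$.
\end{remark}

Xia works on $\W$ with the metric induced by $G$. His proof uses anisotropic Gauss--Codazzi equations, bounds for the inner and outer radii, a gradient estimate, a second derivative estimate and the Evans--Krylov theorem. We parametrize $M$ by its Euclidean normal instead. Relative curvature is a quotient of two Euclidean curvatures, a classical fact of relative geometry (see \cite{BF}), and so the problem becomes
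\begin{equation}\label{MA}
\det(h_{ij}+h\delta_{ij})=f\qquad\text{on }\Sn .
\end{equation}

This is the equation of the classical Minkowski problem. The reduction leaves the analytic difficulty untouched, so we solve \eqref{MA} rather than quote its solvability. In the proofs known to us, the deepest step leads from a bound for the second derivatives to a modulus of continuity for them. One can use Calabi's third derivative computation \cite{Cal}, which in its usual form needs $f\in C^3$ and misses the case $k=2$. Otherwise one appeals to nonlinear regularity theory: the Evans--Krylov theorem together with the weak Harnack inequality behind it \cite[Chapters 9 and 17]{GT}, Caffarelli's theory \cite{Caf}, or later alternatives such as \cite{CW}.

We carry out this step by calculus. Given two points of $M$, let $A$ and $B$ be the distances from each of them to the tangent plane at the other. At a maximum of $(A-B)/B^{7/6}$, the second derivative test and the convexity of $|\sinh|$ bound this quotient (Lemma \ref{two}). That bound is a $C^{2,1/3}$ estimate. All the a priori estimates thus come from two applications of the second derivative test. No Harnack inequality, blow-up argument, weak solution or isoperimetric inequality is involved, and there is no separate $C^0$ or $C^1$ estimate.

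We have not found Lemma \ref{two} in the literature, but its method has several antecedents. The distance to a tangent plane enters the two-point functions of Andrews \cite{An} and Brendle \cite{Br}, and coupled variations of two points are familiar from Ishii--Lions \cite{IL}. Recently Hung, Liu and Trudinger \cite{HLT} used multi-point maximum principles for the Monge--Amp\`ere equation. Their test function bounds the size of the Hessian, whereas ours bounds its oscillation. As the two points merge, our computation turns into the form of Calabi's estimate in which the cubic form is maximized over unit vectors (compare \cite{Hi}). The other steps are classical, and we include their proofs. Lemma \ref{C2} is an estimate of the type found by Miranda \cite{Mir} and Pogorelov \cite{Po}. The determination of the kernel goes back to Hilbert and Alexandrov (see \cite{CY}), and the uniqueness argument to Chern \cite{Ch}; both have counterparts in \cite{Xi}.

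Section 2 expresses relative curvature through support functions, and Section 3 reduces Theorem \ref{main} to \eqref{MA}. Section 4 contains the estimates. Section 5 completes the proof by the continuity method.

\medskip
\noindent\textbf{Notation:} $D$ is the derivative in $\R^{n+1}$, and $\nabla$, $\Delta$, $dx$ refer to the round metric of $\Sn$. Subscripts on functions and tensors on $\Sn$ denote components and covariant derivatives in an orthonormal frame. We identify symmetric operators with bilinear forms. A linear function on $\Sn$ is one of the form $\<E,\cdot\>$.

\section{Relative geometry and support functions}

Extend each $h\in C^2(\Sn)$ to $\R^{n+1}\setminus\{0\}$ as a positively $1$-homogeneous function. For $x\in\Sn$,
\begin{equation}\label{hom}
\<Dh(x),x\>=h(x),\qquad D^2h(x)\,x=0,\qquad D^2h(x)|_{x^\perp}=U[h]:=\nabla^2h+hI .
\end{equation}
In particular $U[h]=0$ if and only if $h$ is linear. If $h\in C^3$, differentiation of \eqref{hom} gives
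\begin{equation}\label{cod}
D^3h(x)(x,\cdot,\cdot)=-D^2h(x),\qquad D^3h(x)|_{x^\perp}=\nabla U[h],
\end{equation}
so $\nabla U[h]$ is totally symmetric.

\begin{definition}
A function $h\in C^2(\Sn)$ is admissible if $U[h]>0$ everywhere.
\end{definition}

A closed strongly convex hypersurface is the $C^2$ boundary $M$ of a convex body, with positive definite second fundamental form. We use the usual description of such hypersurfaces \cite[Section 2.5]{Sc}: their support functions are exactly the admissible functions, and $X=Dh:\Sn\to M$ is the inverse of the Gauss map $\bar\nu$. Translating $M$ adds a linear function to $h$, and $h>0$ when the origin is inside $M$.

If $h\in C^{k+1,\alpha}$, then $X$ is a $C^{k,\alpha}$ embedding. Thus $M$ is locally the graph of a $C^{k,\alpha}$ function whose unit normal, and hence whose gradient, is $C^{k,\alpha}$. So $M$ is of class $C^{k+1,\alpha}$.

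Since $G>0$, the Wulff shape is smooth and strongly convex. Its support function is $F^0$, so $Z=DF^0:\Sn\to\W$ is a diffeomorphism, and $\nu=Z\circ X^{-1}$. The differentials of $X$ and $Z$ are the endomorphisms $U[h]$ and $U[F^0]$ of $x^\perp$. Therefore
\begin{equation}\label{quot}
\det d\nu=\frac{\det U[F^0](x)}{\det U[h](x)}\qquad\text{at the point }X(x).
\end{equation}

In \cite{Xi} the curvature is defined as the determinant of the form $-G(\nu)(\nu,\partial_i\partial_jY)$ with respect to the metric $G(\nu)(\partial_iY,\partial_jY)$, where $Y$ is a local parametrization of $M$. This agrees with $\det d\nu$. Indeed $G(z)(z,\cdot)=D(\frac12F^2)(z)$, so differentiating $G(\nu)(\nu,\partial_jY)=0$ shows that the form equals $G(\nu)(\partial_i\nu,\partial_jY)$.

\section{Formulation of the problem on the sphere}

\begin{proposition}\label{red}
Let $K\in C^k(\W)$ be positive and put $f=\det U[F^0]/(K\circ Z)\in C^k(\Sn)$. A closed strongly convex hypersurface has anisotropic Gauss--Kronecker curvature $K\circ\nu$ if and only if its support function solves \eqref{MA}. Condition \eqref{nec} is equivalent to
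\begin{equation}\label{bal}
\int_{\Sn}x\,f(x)\,dx=0 .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is \eqref{quot}. At $z=Z(x)$ the vector $DF(z)$ is parallel to $x$, while $\<DF(z),z\>=1$ and $\<x,z\>=F^0(x)$. Hence $G(z)(z,E)=\<DF(z),E\>=\<x,E\>/F^0(x)$. Since $Z^*d\mu=F^0\det U[F^0]\,dx$, the integral in \eqref{nec} equals $\int_{\Sn}\<x,E\>f\,dx$.
\end{proof}

It therefore remains to prove the following.

\begin{theorem}\label{sph}
If $k\ge2$ and $f\in C^k(\Sn)$ is positive and satisfies \eqref{bal}, then \eqref{MA} has an admissible solution, which lies in $C^{k+1,\alpha}(\Sn)$ for every $0<\alpha<1$. Any two admissible solutions differ by a linear function.
\end{theorem}

\section{A priori estimates}

In this section $h$ is a smooth admissible solution of \eqref{MA}, $U=(u_{ij})=U[h]$ and $X=Dh$. Positive constants $C$, and the constants implied by $O(\cdot)$, depend only on $n$ and an upper bound for $\|\log f\|_{C^2(\Sn)}$.

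\begin{theorem}\label{apriori}
We have $U\ge C^{-1}I$, and $\|h-\ell\|_{C^{2,1/3}(\Sn)}\le C$ for some linear function $\ell$.
\end{theorem}

\subsection{$C^2$ estimate}

\begin{lemma}\label{C2}
$C^{-1}I\le U\le CI$.
\end{lemma}

\begin{proof}
Let $H=\tr U$. The symmetry of $\nabla U$ and the Ricci identity on $\Sn$ give $\Delta U=\nabla^2H+nU-HI$. Since $\log\det$ is concave and $\tr U^{-1}\ge nf^{-1/n}$, at a maximum point of $H$ we have
\[
\Delta\log f\le\tr(U^{-1}\Delta U)\le n^2-H\tr U^{-1}\le n^2-nf^{-1/n}H .
\]
Thus $H\le C$ everywhere. The lower bound follows from $\det U=f$.
\end{proof}

\subsection{$C^{2,1/3}$ estimate}

For $x,y\in\Sn$ at spherical distance $r$, put
\[
p=X(x)-X(y),\qquad A=\<p,x\>=h(x)-\<X(y),x\>,\qquad B=-\<p,y\> .
\]
Exchanging $x$ and $y$ exchanges $A$ and $B$. Let $\gamma:[0,r]\to\Sn$ be a unit speed geodesic from $y$ to $x$, and let $\tau_y=\gamma'(0)$ and $\tau_x=\gamma'(r)$. Then
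\begin{equation}\label{arc}
\begin{aligned}
x&=y\cos r+\tau_y\sin r, &\qquad \tau_x&=\tau_y\cos r-y\sin r,\\
y&=x\cos r-\tau_x\sin r, & \tau_y&=\tau_x\cos r+x\sin r .
\end{aligned}
\end{equation}
From $p=\int_0^rD^2h(\gamma)\gamma'\,dt$ and $D^2h(\gamma)\gamma=0$ we get
\begin{equation}\label{AB}
A=\int_0^rU(\gamma',\gamma')\sin(r-t)\,dt,\qquad B=\int_0^rU(\gamma',\gamma')\sin t\,dt .
\end{equation}
Consequently
\begin{equation}\label{size}
C^{-1}r^2\le A,B\le Cr^2,\qquad |A-B|\le r^3\max|\nabla U| .
\end{equation}

\begin{lemma}\label{two}
$|A-B|\le Cr^{7/3}$ for all $x,y\in\Sn$.
\end{lemma}

\begin{proof}
If $n=1$, then $U=f$ and \eqref{size} suffices. Let $n\ge2$. By \eqref{size}, the function $(A-B)/B^{7/6}$ extends continuously by zero to the diagonal, so it has a maximum $N$. By symmetry it is enough to prove $N\le C$. We may assume that $N>0$ and, by \eqref{size}, that it is attained at a pair $(x,y)$ with $0<r<1$. At this pair set
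\[
P=D^2h(x),\qquad Q=D^2h(y),\qquad b=1+\tfrac76NB^{1/6}=1+\tfrac76\,\frac{A-B}{B}.
\]
Then $1<b\le C$, and our goal is $b-1\le Cr^{1/3}$.

Move $x$ and $y$ along geodesics with initial velocities $\xi\in x^\perp$ and $\eta\in y^\perp$, and denote derivatives at time zero by dots. Since $A-B-NB^{7/6}$ is maximal at $(x,y)$,
\begin{equation}\label{test}
\dot A=b\dot B,\qquad \ddot A-b\ddot B\le\frac{b-1}{6B}\dot B^2\le Cr^{-2}\dot B^2 .
\end{equation}

\emph{Step 1: first derivatives.} Using $Px=Qy=0$ and \eqref{arc}, we find
\[
\dot A=\<p,\xi\>-Q(\tau_y,\eta)\sin r,\qquad \dot B=P(\tau_x,\xi)\sin r-\<p,\eta\> .
\]
As $\xi$ and $\eta$ are independent, \eqref{test} gives
\begin{equation}\label{crit}
\<p,\xi\>=bP(\tau_x,\xi)\sin r,\qquad \<p,\eta\>=b^{-1}Q(\tau_y,\eta)\sin r ,
\end{equation}
and therefore
\begin{equation}\label{Bdot}
\dot B=\big(P(\tau_x,\xi)-b^{-1}Q(\tau_y,\eta)\big)\sin r .
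\end{equation}
Take $\xi=\tau_x$ and $\eta=\tau_y$ in \eqref{crit}. Since $\tau_x-\tau_y=-(x+y)\tan\frac r2$,
\[
bP(\tau_x,\tau_x)-b^{-1}Q(\tau_y,\tau_y)=\frac{B-A}{1+\cos r}=O(r^2).
\]
By Lemma \ref{C2} it follows that
\begin{equation}\label{mu1}
\mu_1:=\sqrt{P(\tau_x,\tau_x)/Q(\tau_y,\tau_y)}=b^{-1}+O(r^2).
\end{equation}

\emph{Step 2: choice of directions.} We construct a $P$-orthonormal basis $(\xi_i)$ of $x^\perp$ and a $Q$-orthonormal basis $(\eta_i)$ of $y^\perp$. Begin with
\[
\xi_1=\tau_x/\sqrt{P(\tau_x,\tau_x)},\qquad \eta_1=\tau_y/\sqrt{Q(\tau_y,\tau_y)} .
\]
By \eqref{arc}, $P(\xi_1,\eta_1)=\mu_1\cos r$ and $Q(\xi_1,\eta_1)=\mu_1^{-1}\cos r$. So for this pair \eqref{Bdot} and \eqref{mu1} give
\begin{equation}\label{dir1}
(bP-Q)(\xi_1,\eta_1)=1-b+O(r^2),\qquad \dot B=O(r^3).
\end{equation}
Let $P^{-1}$ and $Q^{-1}$ be the inverses on $x^\perp$ and $y^\perp$. Both define positive definite forms on $V=x^\perp\cap y^\perp$. Choose a basis $v_2,\dots,v_n$ of $V$ and numbers $\mu_2,\dots,\mu_n>0$ with
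\[
\<P^{-1}v_i,v_j\>=\delta_{ij},\qquad \<Q^{-1}v_i,v_j\>=\mu_i^2\delta_{ij},
\]
and put $\xi_i=P^{-1}v_i$ and $\eta_i=\pm\mu_i^{-1}Q^{-1}v_i$. These vectors complete the two orthonormal bases, because $\tau_x,\tau_y\perp V$. Moreover $P(\xi_i,\eta_i)=\pm\mu_i$ and $Q(\xi_i,\eta_i)=\pm\mu_i^{-1}$. With the appropriate choice of each sign,
\begin{equation}\label{diri}
(bP-Q)(\xi_i,\eta_i)=|b\mu_i-\mu_i^{-1}|,\qquad \dot B=0\qquad(i\ge2).
\end{equation}
By Cramer's rule and \eqref{MA}, the two forms on $V$ have determinants $P(\tau_x,\tau_x)/f(x)$ and $Q(\tau_y,\tau_y)/f(y)$ in a Euclidean orthonormal basis. Hence
\begin{equation}\label{prod}
\mu_2\cdots\mu_n=\mu_1^{-1}\sqrt{f(x)/f(y)}=b+O(r).
\end{equation}

\emph{Step 3: second derivatives.} Since $\ddot x=-|\xi|^2x$ and $Q\ddot y=0$,
\[
\ddot A=P(\xi,\xi)-A|\xi|^2-2Q(\xi,\eta)-D^3h(y)(x,\eta,\eta).
\]
By \eqref{cod}, \eqref{arc} and the derivative of the equation $\log\det U=\log f$,
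\[
\sum_iD^3h(y)(x,\eta_i,\eta_i)=-n\cos r+\<\nabla\log f(y),\tau_y\>\sin r=-n+O(r).
\]
Sum over the $n$ pairs $(\xi_i,\eta_i)$, whose lengths are bounded by Lemma \ref{C2}, and treat $B$ in the same way with $x$ and $y$ exchanged. This yields
\[
\sum\ddot A=2n-2\sum_iQ(\xi_i,\eta_i)+O(r),\qquad
\sum\ddot B=2n-2\sum_iP(\xi_i,\eta_i)+O(r).
\]
As $\dot B=O(r^3)$ for every pair, \eqref{test} gives $\sum_i(bP-Q)(\xi_i,\eta_i)\le n(b-1)+Cr$. By \eqref{dir1} and \eqref{diri},
\begin{equation}\label{key}
\sum_{i=2}^n|b\mu_i-\mu_i^{-1}|\le(n+1)(b-1)+Cr .
\end{equation}

\emph{Step 4: convexity.} Write $b=e^{2s}$, so that $0<s\le C$, and let $m=\frac{n+1}{n-1}>1$. Dividing \eqref{key} by $2(n-1)e^s$, we obtain
\[
\frac1{n-1}\sum_{i=2}^n|\sinh(s+\log\mu_i)|\le m\sinh s+Cr .
\]
By \eqref{prod}, the numbers $s+\log\mu_i$, $2\le i\le n$, have mean $ms+O(r)$. The function $|\sinh|$ is convex, so Jensen's inequality gives
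\[
\sinh(ms)-m\sinh s\le Cr .
\]
The power series of the left side has nonnegative coefficients and begins with $\frac16(m^3-m)s^3$. Hence $s\le Cr^{1/3}$, so $b-1\le Cr^{1/3}$ and $N=\frac67(b-1)B^{-1/6}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Subtracting a linear function, we may assume that $X$ vanishes at one point. Lemma \ref{C2} then bounds $D^2h$, $Dh$ and $h$ on $\Sn$. It remains to bound the H\"older seminorm of $D^2h$.

Fix $y$ and $\tau_y$, and regard $x$, $A$, $B$ as functions of $r\in(0,1]$. We have $A'=\<p,\tau_x\>$, so $B=A'\sin r-A\cos r$ by \eqref{arc}. Lemma \ref{two} gives
\[
\Big(\frac{A}{1-\cos r}\Big)'=\frac{B-A}{(1-\cos r)\sin r}=O(r^{-2/3}).
\]
By \eqref{AB}, $A/(1-\cos r)\to D^2h(y)(\tau_y,\tau_y)$ as $r\to0$. Integrating, we get
\[
h(x)=\<X(y),x\>+\tfrac12D^2h(y)(x,x)+O(r^{7/3}).
\]
For $z\in\R^{n+1}$ with $|z|\le\frac12$, apply this to $x=(y+z)/|y+z|$, for which $r\le2|z|$, and multiply by $|y+z|=1+O(|z|)$. The result is
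\[
h(y+z)=h(y)+\<Dh(y),z\>+\tfrac12D^2h(y)(z,z)+O(|z|^{7/3}).
\]
So if $y,y'\in\Sn$ and $\rho=|y-y'|\le\frac14$, the second order Taylor polynomials of $h$ at $y$ and $y'$ differ by at most $C\rho^{7/3}$ on the ball of radius $\rho$ about $y$. Taking second differences at $y$ with step $\rho$, we conclude that $|D^2h(y)-D^2h(y')|\le C\rho^{1/3}$.
\end{proof}

\section{Openness and proof of Theorem \ref{sph}}

The derivative of $h\mapsto\det U[h]$ is the operator
\[
L_hv=\sum_{i,j}c^{ij}(v_{ij}+v\delta_{ij}),
\]
where $(c^{ij})$ is the cofactor matrix of $(u_{ij})=U[h]$. It is elliptic when $h$ is admissible.

\begin{lemma}\label{ibp}
For all $h,v\in C^2(\Sn)$,
\begin{equation}\label{id}
\int_{\Sn}h\,L_hv\,dx=n\int_{\Sn}v\det U[h]\,dx .
\end{equation}
In particular $\int_{\Sn}x\det U[h]\,dx=0$.
\end{lemma}

\begin{proof}
By approximation we may take $h$ smooth. With repeated indices summed,
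\[
c^{ij}=\frac1{(n-1)!}\,\delta^{i\,i_2\cdots i_n}_{j\,j_2\cdots j_n}\,u_{i_2j_2}\cdots u_{i_nj_n}.
\]
The Kronecker symbol is alternating in its lower indices and $\nabla U[h]$ is symmetric, so $\sum_j\nabla_jc^{ij}=0$. Two integrations by parts give $\int hL_hv=\int vL_hh$, and $L_hh=n\det U[h]$. For the last assertion take $v$ linear.
\end{proof}

\begin{lemma}\label{ker}
If $h$ is admissible, the kernel of $L_h$ in $C^2(\Sn)$ consists of the linear functions.
\end{lemma}

\begin{proof}
Linear functions lie in the kernel. Conversely, let $L_hv=0$. Adding a linear function to $h$, we may assume $h>0$. Put
\[
q(t)=\det U[h+tv]=\det U[h]\prod_i(1+t\lambda_i),
\]
where the $\lambda_i$ are the eigenvalues of $U[h]^{-1}U[v]$, which are real. Since $q'(0)=L_hv=0$, we have $\sum\lambda_i=0$ and $q''(0)=-\det U[h]\sum\lambda_i^2$. Identity \eqref{id} for $h+tv$ reads $\int(h+tv)q'(t)=n\int vq(t)$, and its derivative at $t=0$ is $\int hq''(0)=0$. Hence all $\lambda_i$ vanish, so $U[v]=0$ and $v$ is linear.
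\end{proof}

We need two standard facts of linear Schauder theory (see \cite[Chapter 6]{GT}). Let $L$ be a real linear elliptic operator of second order, let $0<\beta<1$ and let $j\ge0$.
\begin{itemize}
\item[(a)] If $L$ has $C^{0,\beta}$ coefficients on $\Sn$, then $L:C^{2,\beta}(\Sn)\to C^{0,\beta}(\Sn)$ is Fredholm of index zero.
\item[(b)] If $v\in C^2$, and $Lv$ and the coefficients of $L$ are $C^{j,\beta}$, then $v$ is locally $C^{j+2,\beta}$, with the interior estimate $\|v\|_{C^{j+2,\beta}}\le C(\|Lv\|_{C^{j,\beta}}+\|v\|_{C^0})$.
\end{itemize}
Fact (b) has the usual consequence for admissible solutions of \eqref{MA}:
\begin{equation}\label{boot}
h\in C^{2,1/3},\ f\in C^k,\ k\ge2\quad\Longrightarrow\quad h\in C^{k+1,\alpha}\ \text{ for all }0<\alpha<1 .
\end{equation}
Indeed, in local coordinates the difference quotients of $h$ solve uniformly elliptic linear equations whose coefficients and right sides are bounded in $C^{0,1/3}$. Thus $h\in C^{3,1/3}$, and repeated application of (b) to the differentiated equation gives \eqref{boot}.

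\begin{proof}[Proof of Theorem \ref{sph}]
\emph{Existence.} Suppose first that $f$ is smooth. The functions $f_t=1-t+tf$, $0\le t\le1$, are positive and satisfy \eqref{bal}. Let $\mathcal S$ be the set of those $t$ for which $\det U[h]=f_t$ has an admissible solution in $C^{2,1/3}(\Sn)$. The solution $h=1$ shows that $0\in\mathcal S$. All these solutions are smooth by \eqref{boot}, so Theorem \ref{apriori} and the Arzel\`a--Ascoli theorem show that $\mathcal S$ is closed.

By Lemma \ref{ibp}, $h\mapsto\det U[h]$ is a smooth map from $C^{2,1/3}(\Sn)$ to
\[
\mathcal Y=\Big\{g\in C^{0,1/3}(\Sn):\int_{\Sn}x\,g\,dx=0\Big\},
\]
a closed subspace of codimension $n+1$. At an admissible $h$, the range of the derivative $L_h$ lies in $\mathcal Y$, and it also has codimension $n+1$ in $C^{0,1/3}(\Sn)$ by (a) and Lemma \ref{ker}. So $L_h$ maps onto $\mathcal Y$, with finite dimensional kernel. Admissibility is an open condition, and the implicit function theorem shows that $\mathcal S$ is open. Hence $1\in\mathcal S$.

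For $f\in C^k$, choose smooth functions converging to $f$ in $C^2$. Their $L^2$ projections onto the linear functions tend to zero by \eqref{bal}. After these projections are subtracted, the approximations satisfy \eqref{bal} and are eventually positive. By Theorem \ref{apriori}, the corresponding solutions, modified by linear functions, have a subsequence converging in $C^2$ to an admissible solution $h\in C^{2,1/3}$ of \eqref{MA}. Now apply \eqref{boot}.

\emph{Uniqueness.} Let $h$ and $\tilde h$ be admissible solutions. Add linear functions to make both positive, and label them so that $\int\tilde hf\le\int hf$. The matrix $U[h]^{-1}U[\tilde h]$ has positive eigenvalues with product $1$. Therefore
\[
L_h\tilde h=f\tr\big(U[h]^{-1}U[\tilde h]\big)\ge nf,
\]
with equality only where $U[h]=U[\tilde h]$. On the other hand, \eqref{id} gives
\[
\int_{\Sn}h\,(L_h\tilde h-nf)\,dx=n\int_{\Sn}(\tilde h-h)f\,dx\le0 .
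\]
So equality holds everywhere, and $h-\tilde h$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{sph} to the function $f$ of Proposition \ref{red}. By Section 2, the solution is the support function of a closed strongly convex hypersurface of class $C^{k+1,\alpha}$ for every $0<\alpha<1$, and by Proposition \ref{red} this hypersurface has the prescribed curvature. The support functions of any two solutions of the problem differ by a linear function, so the hypersurfaces differ by a translation.
\end{proof}

\end{document}
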